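\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
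\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}
\title[Log flips as moduli of perverse point sheaves]
{Log flips and flops of threefold stacks as moduli of perverse point sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ground field is $\CC$.

\subsection{Francia flips as moduli of perverse point sheaves}
Bridgeland \cite{Br} constructed the flop of a smooth threefold as a moduli
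space of objects of its derived category, the perverse point sheaves, and
suggested that flips might arise in the same way. Chen \cite{Ch} extended the
construction to Gorenstein terminal flops. Abramovich and Chen then treated the
Francia flips, that is, the toric flips with weights $(1,n,-1,-1)$.

\begin{theorem}[\cite{AC}, Theorems 1.4.1 and 1.4.2]\label{Th:AC}
Let $X\to Y$ be a flipping contraction which is locally of Francia type, and let
$\cX$ be the canonical covering stack of $X$. The $(-1,0)$-perverse point
sheaves on $\cX$ have a separated moduli space. Its distinguished component is
the flip $X^+$, and the universal object defines a fully faithful functor
$D^b(X^+)\to D^b(\cX)$.
\end{theorem}

They also described the flop of a canonical covering stack in terms of a
presentation, and asked for a moduli problem posed on the stack itself
(\cite{AC}, Section 1.3).

We remove the Francia hypothesis from Theorem \ref{Th:AC}, and we answer this
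question. The result covers log flips of smooth stacks. These need not be toric,
terminal or extremal, and their stacky locus may contain curves and divisors.

\subsection{Log flips and flops of stacks}\label{Sec:setting}
Let $\cX$ be a normal separated Deligne--Mumford stack of dimension three, with
trivial generic stabilizer and quasi-projective coarse space $\pi:\cX\to X$.
Write $K_\cX=\pi^*(K_X+B)$. Let $f:X\to Y$ be a projective birational morphism
to a normal quasi-projective variety, whose exceptional locus $C$ is a curve.
Let $D$ be a $\QQ$-Cartier $\QQ$-divisor such that $-D$ is $f$-ample. We speak
of a \emph{flip} if $D=K_X+B$, and of a \emph{flop} if $K_X+B$ is pulled back
from $Y$. Throughout, we are in one of these two situations and one of the
following holds.
\begin{enumerate}
\item[\bf (a)] $\cX$ is smooth, and the stabilizers of the generic points of $C$
act faithfully on some direct sum of line bundles on $\cX$.
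\item[\bf (b)] $X$ is terminal and $\cX$ is its canonical covering stack. In the
case of a flip, $C$ contains no point of type $cAx/4$.
\end{enumerate}
The condition on stabilizers in (a) holds if they are trivial, if $\cX$ is
toric, or if $\cX$ is a canonical covering stack.

The pair $(X,B)$ is klt. Hence there is a small projective morphism $X^+\to Y$,
with $X^+$ normal, on which the transform $D^+$ is $\QQ$-Cartier and relatively
ample \cite{Sh,BCHM}. The pair $(X^+,B^+)$ is klt, and in case (b) $X^+$ is
terminal (\cite{KM}, Lemma 3.38). We denote by $\cX^+$ the canonical covering
stack of $(X^+,B^+)$, recalled in Section \ref{Sec:cover}.

\subsection{The moduli theorems}
We define an abelian category $\Per(\cX/Y)\subset D^b(\cX)$, which is a tilt of
$\Coh(\cX)$, and a notion of semistability for its perverse point sheaves.

\begin{theorem}\label{Th:coarse}
\begin{enumerate}
\item The $S$-equivalence classes of semistable perverse point sheaves on $\cX$
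have a reduced moduli space $M(\cX/Y)$, which is projective over $Y$.
\item Its distinguished component $W(\cX/Y)$ is isomorphic to $X^+$.
\item If $K_{X^+}+B^+$ is a Cartier divisor at the generic points of the
exceptional curves of $X^+\to Y$, then $M(\cX/Y)=W(\cX/Y)$. This is so whenever
$B=0$ and $X$ has canonical singularities.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the singularities of $X^+$, and no normalization
is taken. To recover the stack $\cX^+$ we equip a perverse point sheaf $E$ with
a Higgs field $E\otimes\omega_\cX^{-1}\to E$. The terms in the next statement
are defined in \ref{Def:point} and \ref{Def:higgs}.

\begin{theorem}\label{Th:fine}
Suppose that $\cX^+$ is smooth, or that we have a flop in case {\rm (b)}.
\begin{enumerate}
\item $\cX^+$ is the fine moduli stack of pure semistable perverse point sheaves
on $\cX$ with a nondegenerate Higgs field.
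\item The universal object defines a fully faithful functor
$D^b(\cX^+)\to D^b(\cX)$. For a flop in case {\rm (b)} it is an equivalence.
\item If $\cX^+=X^+$, then the Higgs field may be omitted: $X^+$ is the fine
moduli space of pure semistable perverse point sheaves.
\end{enumerate}
\end{theorem}

For a Francia flip our category can be taken to be that of \cite{AC}, up to a
twist by a line bundle (Remark \ref{Rem:francia}).

\subsection{Sharpness}
In case (a) the hypothesis of Theorem \ref{Th:fine} is necessary for (2).
Indeed, the structure sheaf of a singular point of $\cX^+$ has self-extensions
in infinitely many degrees, and no object on a smooth stack does. Neither this
hypothesis nor the one on $cAx/4$ points can be dropped for terminal flips.

\begin{proposition}\label{Prop:sharp}
For each of the following there is a terminal threefold flip with that property
and with no $\CC$-linear exact fully faithful functor $D^b(\cX^+)\to D^b(\cX)$
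between the canonical covering stacks:
\begin{enumerate}
\item $\cX$ is smooth, and $\cX^+$ is a variety with one node;
\item $\cX^+$ is smooth, and the only singular point of $X$ has type $cAx/4$.
\end{enumerate}
\end{proposition}

We do not know whether Theorem \ref{Th:coarse} holds for flips through $cAx/4$
points, or without the condition on stabilizers in (a). Our moduli problem can
be written down on $\cX$ alone (Remark \ref{Rem:intrinsic}), but our proofs,
like those of \cite{AC}, use the existence of $X^+$.

\subsection{Method and related work}
We build a tilting bundle $T^+$ on $\cX^+$ with the extra property
$\Ext^1(T^+,T^+\otimes\omega)=0$. By duality it stays rigid when the exceptional
curves are removed, so its reflexive extension $T$ to $\cX$ is rigid. We do not
need $T$ to be locally free. Projective dimension one is enough to complete it
to a tilting sheaf, and this defines the perversity.

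The use of tilting bundles is due to Van den Bergh \cite{VdB}, and our rigidity
condition is the one behind the modifying modules of Iyama and Wemyss \cite{IW}.
The extensions we use are those of Hille--Perling \cite{HP} and Bongartz
\cite{Bo}. Karmazyn \cite{Kar} and Wemyss \cite{We} recover varieties with
one-dimensional fibers, and Gorenstein flops, from King's moduli spaces. Toda
\cite{To} uses strictly semistable objects to obtain the singular targets of
divisorial contractions of smooth threefolds. Chan and Lerner \cite{CL} recover
stabilizers from an isomorphism between an object and its Serre twist, and our
Higgs fields adapt their idea. Lemma \ref{Lem:theta} is an equivariant variant of
an argument of Dao \cite{Dao}. Without a moduli interpretation, Kawamata proved
the embedding for toroidal flips \cite{Ka1,Ka3} and the equivalence for terminal
flops \cite{Ka2}. An arbitrary inequality of canonical divisors need not give an
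embedding \cite{ZZ}.

\subsection{Some generalities}\label{Sec:gen}
Until Section \ref{Sec:global} we assume that $Y=\Spec R$ is affine. Put
$\Sigma=f(C)$, and let $C^+\subset X^+$ be its preimage. Let $\cZ$ be either
$\cX$ or $\cX^+$. It is Gorenstein; we write $\omega$ for its dualizing line
bundle and $\pi$ for the map to its coarse space. We use the following standard
facts.

\begin{enumerate}[(G.1)]
\item For a quasi-coherent sheaf $F$ we have $H^i(\cZ,F)=0$ for $i\ge2$. If the
support of $F$ is finite over $Y$, then also $H^1(\cZ,F)=0$.

\item If $N$ is a line bundle which is nef over $Y$, then
$H^1(\cZ,\omega\otimes N)=0$. Indeed, regarding $N$ as a $\QQ$-divisor on the
coarse space, $\pi_*(\omega\otimes N)$ is the sheaf of
$\lfloor K+B+N\rfloor=K+\Delta+N$ with $0\le\Delta\le B$. The Kawamata--Viehweg
theorem applies to this divisor on a small $\QQ$-factorialization. In particular
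$H^1(\cX,\cO)=0$. So $Y$ has rational singularities, and $H^1(\cX^+,\cO)=0$.

\item For a vector bundle $F$ on $\cX^+$, the group $H^2_{C^+}(\cX^+,F)$ is dual
to $H^1(\cX^+,F^\vee\otimes\omega)$. This is Grothendieck and local duality for
the Cohen--Macaulay sheaf $\pi_*F$.

\item Let $\cG$ be a vector bundle whose fibers contain all irreducible
representations of the stabilizers, and let $L$ be a very ample line bundle on
the coarse space. Then $\cG\oplus(\cG\otimes L)$ generates $D_{qc}(\cZ)$. This
follows from \cite{VdB}, Lemma 3.2.2, applied to $\pi_*(\cG^\vee\otimes-)$.

\item Call a coherent sheaf $V$ \emph{tilting} if it is a perfect complex, it
generates $D_{qc}(\cZ)$, $\Ext^1(V,V)=0$, and $\Ext^i(V,-)$ vanishes on sheaves
for $i\ge2$. Then $\bR\Hom(V,-)$ is an equivalence from $D_{qc}(\cZ)$ to the
derived category of right $\End(V)$-modules. The same holds after taking the
product with a scheme or completing $R$. There are exact sequences
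$$0\to\Ext^1(V,\cH^{i-1}E)\to\Hom(V,E[i])\to\Hom(V,\cH^iE)\to0 .$$
Hence the finitely generated modules correspond to the complexes $E$ with
coherent cohomology in degrees $-1$ and $0$ such that
$\Hom(V,\cH^{-1}E)=\Ext^1(V,\cH^0E)=0$. For such $E$, the sheaf $\cH^0E$ is a
quotient of a sum of copies of $V$.
\end{enumerate}

A \emph{universal extension} $0\to A^{\oplus n}\to F'\to F\to0$ is one defined by
a finite set of generators of the $R$-module $\Ext^1(F,A)$. If $\Ext^1(A,A)=0$,
then $\Ext^1(F',A)=0$.

\section{Canonical covering stacks and tilting bundles}

\subsection{The canonical covering stack of a pair}\label{Sec:cover}
The coefficients of $B^+$ have the form $1-1/b$. Set
$$P=\Spec_{X^+}\bigoplus_{i\in\ZZ}\cO\big(\lfloor i(K_{X^+}+B^+)\rfloor\big),
\qquad \cX^+=[P/\GG_m].$$
Locally $\cX^+$ is the quotient of the index one cover of $(X^+,B^+)$ by a cyclic
group, and this cover has Gorenstein canonical singularities. The stabilizers act
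faithfully on $\omega$, and $P=\Spec_{\cX^+}\bigoplus_i\omega^i$.

Let $\cU\subset\cX$ and $\cU^+\subset\cX^+$ be the preimages of
$Y\setminus\Sigma$. The sheaves $\pi_*\omega^i$ are the same for both. Thus
$\omega$ defines a morphism $\rho:\cU\to\cU^+$ with $\rho^*\omega=\omega$. A
vector bundle $F$ on $\cU^+$ is, locally on $Y\setminus\Sigma$, a sum of powers
of $\omega$. Therefore
\begin{equation}\label{Eq:rho}
H^i(\cU^+,F)=H^i(\cU,\rho^*F)\quad\text{for all }i .
\end{equation}

\subsection{A tilting bundle on $\cX^+$}

\begin{lemma}[cf.\ \cite{HP}]\label{Lem:chain}
Let $H_0,\dots,H_s$ be line bundles on $\cZ$ with $\Ext^1(H_i,H_j)=0$ for
$i\le j$. Then there are vector bundles $F_0,\dots,F_s$ such that
\begin{enumerate}
\item $F_i$ has a filtration whose graded pieces are $H_i$ and bundles
$H_j^{\oplus n_{ij}}$ with $j<i$;
\item $\Ext^1(F_i,H_j)=0$ for all $i,j$.
\end{enumerate}
\end{lemma}

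{\bf Proof.} Start with $F^{(i)}=H_i$. For $j=i-1,\dots,0$ form a universal
extension $0\to H_j^{\oplus n_{ij}}\to F^{(j)}\to F^{(j+1)}\to0$. By descending
induction, $\Ext^1(F^{(j)},H_l)=0$ for $l\ge j$. Take $F_i=F^{(0)}$. \qed

\medskip
Choose $r>0$ such that $r(K_X+B)$ and $r(K_{X^+}+B^+)$ are Cartier. For a flip
we require that $L=\cO(r(K_{X^+}+B^+))$ be very ample. For a flop we require that
both divisors come from a Cartier divisor on $Y$, and we take $L=\cO(mD^+)$ very
ample with $mD$ Cartier. In either case $\omega^r$ is globally generated on
$\cX^+$, and $L\otimes\omega^{-r}$ is nef. Define line bundles on $\cX^+$ by
$$H_i=\omega^i,\qquad H_{r+i}=L\otimes\omega^i\qquad(0\le i<r).$$
Each $\rho^*H_i$ extends to a line bundle on $\cX$.

For $i<j$ the bundle $H_j\otimes H_i^{-1}\otimes\omega^{-1}$ is nef. By (G.2),
Lemma \ref{Lem:chain} applies. We call the resulting bundles
$T_0^+=\cO,\,T_1^+,\dots,T^+_{2r-1}$, and put
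$$T^+=\bigoplus T_i^+,\qquad\Lambda=\End(T^+).$$

\begin{lemma}\label{Lem:plus}
The bundle $T^+$ is tilting, and $\Ext^1(T^+,T^+\otimes\omega^k)=0$ for all
$k\ge0$. For a flop this holds for all $k\in\ZZ$.
\end{lemma}

{\bf Proof.} Since $\omega^r$ is globally generated, $H_j\otimes\omega^k$ is a
quotient of a sum of copies of some $H_l$ when $k\ge0$. For a flop $\omega^{-r}$
is globally generated too, so this is true for all $k$. By (G.1) the functor
$\Ext^1(T^+,-)$ is right exact. It therefore kills every $H_j\otimes\omega^k$,
and hence $T^+\otimes\omega^k$. The thick subcategory generated by $T^+$ contains
all the $H_j$, and these generate by (G.4). \qed

\subsection{The transform to $\cX$}
Let $u:\cU\to\cX$ be the inclusion. Define reflexive sheaves on $\cX$ by
$$T_i=u_*\rho^*(T_i^+|_{\cU^+}),\qquad T=\bigoplus T_i .$$
Since $\cX$ has at most isolated singularities, $T$ is locally free outside
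finitely many points of $C$.

\begin{proposition}\label{Prop:rigid}
For $k=0,1$, and for all $k$ in the case of a flop,
$$\Hom(T,T\otimes\omega^k)=\Hom(T^+,T^+\otimes\omega^k),\qquad
\Ext^1(T,T\otimes\omega^k)=0 .$$
\end{proposition}

{\bf Proof.} The first equality follows from reflexivity and (\ref{Eq:rho}). Put
$F=\sHom(T^+,T^+\otimes\omega^k)$. In the exact sequence
$$H^1(\cX^+,F)\to H^1(\cU^+,F)\to H^2_{C^+}(\cX^+,F)$$
the last term is dual to $\Ext^1(T^+,T^+\otimes\omega^{1-k})$ by (G.3). Both
outer terms vanish by Lemma \ref{Lem:plus}. Thus
$\Ext^1_\cU(T,T\otimes\omega^k)=0$ by (\ref{Eq:rho}). The cone of
$T\to\bR u_*u^*T$ lies in degrees $\ge1$. Hence the restriction map from
$\Ext^1_\cX(T,T\otimes\omega^k)$ to this group is injective. \qed

\begin{proposition}\label{Prop:pd}
The sheaf $T$ has local projective dimension at most one, and $\Ext^i(T,-)$
vanishes on quasi-coherent sheaves for $i\ge2$.
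\end{proposition}

For terminal points we need the following lemma.

\begin{lemma}\label{Lem:theta}
Let $Q=\CC[[x_1,\dots,x_4]]$, and let $S=Q/(\varphi)$ be an isolated singularity.
Let a finite cyclic group $\bmu$ act diagonally, fixing $x_4$ and $\varphi$, and
freely on the punctured spectrum of $S$. Let $N$ be an equivariant reflexive
$S$-module. Assume that
\begin{enumerate}
\item in the Grothendieck group of equivariant modules, $N$ is a combination of
free modules and modules of dimension $\le1$;
\item $\Ext^1_S(N,N)^{\bmu}=0$.
\end{enumerate}
Then $N$ has projective dimension at most one.
\end{lemma}

{\bf Proof.} All modules are finitely generated and equivariant. Since $\varphi$
is invariant, any two $S$-modules $A,A'$ give an equivariant long exact sequence
\begin{equation}\label{Eq:rings}
\to\Ext^{i+1}_Q(A,A')\to\Ext^i_S(A,A')\to\Ext^{i+2}_S(A,A')\to
\Ext^{i+2}_Q(A,A')\to
\end{equation}
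So for large $i$ the groups $\Ext_S^i(A,A')$, which have finite length, are
$2$-periodic. Define, in the representation ring of $\bmu$,
$$h(A,A')=[\Ext^{2i}_S(A,A')]-[\Ext^{2i+1}_S(A,A')]\qquad(i\gg0).$$
This version of Hochster's theta pairing is additive in each variable, and it
vanishes if one argument is free.

We claim that $h(A,N)=0$ if $\dim A\le1$. On the punctured spectrum $N$ is
locally free, and it is generated there by its invariants because the action is
free. Hence $\rk N$ general invariant elements give an exact sequence
$0\to S^{\oplus\rk N}\to N\to A'\to0$, in which $\dim A'\le2$ and the supports of
$A$ and $A'$ meet at most at the origin. By (\ref{Eq:rings}),
$$h(A,N)=h(A,A')=\chi_Q(A,A'):=\sum_i(-1)^i[\Ext^i_Q(A,A')] .$$
This virtual representation has dimension zero by Serre's vanishing theorem
\cite{Se}, since $\dim A+\dim A'<4$.

It remains to evaluate its character at $g\ne1$. Let $\epsilon$ be a faithful
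character of $\bmu$. The semi-invariants of weight $\epsilon$ have no common zero
on the punctured spectrum. Multiplication by a general one shows that, for a
module $A''$ of positive dimension, $(1-\epsilon)[A'']$ is a combination of
modules of smaller dimension supported inside the support of $A''$. Apply this
once to $A$ and twice to $A'$. We find that
$(1-\epsilon^{-1})(1-\epsilon)^2\chi_Q(A,A')$ is a multiple of
$\chi_Q(\CC,\CC)$. The Koszul complex gives $\chi_Q(\CC,\CC)=0$, because $x_4$ is
invariant. So the character vanishes at every $g\neq1$, and the claim follows.

Now (1) gives $h(N,N)=0$. The module $N$ has depth $\ge2$, so its projective
dimension over $Q$ is at most $2$. By (\ref{Eq:rings}), every odd group
$\Ext^{2i+1}_S(N,N)$ is a quotient of $\Ext^1_S(N,N)$, and so has no invariants.
Therefore $\Ext^{2i}_S(N,N)^{\bmu}=0$ for $i\gg0$.

The first syzygy $N'$ of $N$ is maximal Cohen--Macaulay. It thus comes from an
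equivariant matrix factorization of $\varphi$, and $\Ext^{2i}_S(N,N)$ is
equivariantly isomorphic to the stable endomorphism ring of $N'$. The identity of
this ring is invariant, hence zero. So $N'$ is free. \qed

\medskip
{\bf Proof of Proposition \ref{Prop:pd}.} The second assertion follows from the
first, by (G.1) and the local-to-global spectral sequence, since $\sExt^1(T,-)$
has finite support. In case (a) the first assertion is the Auslander--Buchsbaum
formula.

In case (b), let $S$ be the completed index one cover at a singular point of
$\cX$ on $C$, with group $\bmu$, and let $N$ be the module given by $T$. Outside
$C$, the sheaf $T$ is filtered by line bundles which extend to $\cX$. So $N$
satisfies condition (1) of Lemma \ref{Lem:theta}. By (G.1), the group
$\Ext^1(T,T\otimes\omega^k)$ surjects onto
$H^0(\sExt^1(T,T\otimes\omega^k))$. Thus Proposition \ref{Prop:rigid} gives
condition (2).

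By the classification of terminal singularities (\cite{Re}, Theorem 6.1), $S$ is
an isolated hypersurface singularity and $\bmu$ acts freely off the origin.
Except for type $cAx/4$, the weights are $(a,-a,1,0)$ and the equation is
invariant. So the lemma applies to flips. For a flop we may use all $k$, and we
get $\Ext^1_S(N,N)=0$. The lemma then applies with the trivial group, at a point
of any type. \qed

\section{Perverse sheaves for log flips and flops}

\subsection{A tilting bundle on $\cX$}

\begin{lemma}\label{Lem:G}
There is a tilting vector bundle $G$ on $\cX$ with
$$\Ext^1(G,T)=\Ext^1(G,T\otimes\omega)=0 .$$
\end{lemma}

{\bf Proof.} There are line bundles $A_0,\dots,A_s$ on $\cX$ which realize every
irreducible representation of the stabilizer of every generic point of $C$. In
case (a) this follows from the hypothesis, and in case (b) these stabilizers are
trivial. Let $N$ be a very ample line bundle on $X$. After twisting the $A_i$ by
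powers of $N$, we may assume that $A_j\otimes A_i^{-1}$ is nef for $i\le j$. As
$\omega^{-1}$ is nef, (G.2) and Lemma \ref{Lem:chain} give a vector bundle $G_0$
with $\Ext^1(G_0,G_0)=0$ whose fibers contain all these representations.

Let $\cG$ be as in (G.4). In case (a) we can take a sum of tensor powers of the
tangent bundle, and in case (b) a sum of powers of $\omega$. Put
$G_1=\cG\otimes(N^a\oplus N^{a+1})$, with $a$ so large that $\pi_*\sHom(G_0,G_1)$
is globally generated. There is then a map $G_0^{\oplus l}\to G_1$ which is
surjective at the generic points of $C$. The support of its cokernel is finite
over $Y$.

Form a universal extension $0\to G_0^{\oplus n}\to G_2\to G_1\to0$, and put
$G=G_0\oplus G_2$. Then $G$ generates, and $\Ext^1(G,G_0)=0$. The map above lifts
to $G_2$, and gives a map $G_0^{\oplus(n+l)}\to G_2$ with the same cokernel. By
(G.1) we get $\Ext^1(G,G_2)=0$, so $G$ is tilting. Finally, replace $G$ by
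$G\otimes N^{-b}$ with $b\gg0$. \qed

\medskip
This is the only use of the condition on stabilizers in (a).

\subsection{The perversity}
Fix $G$ as in Lemma \ref{Lem:G}, and put
$$\cT=\{F\in\Coh(\cX)\ |\ \Ext^1(T\oplus G,F)=0\}.$$
This class is closed under quotients and extensions. It contains $T$ and
$T\otimes\omega$.

\begin{definition}
The category $\Per(\cX/Y)$ of \emph{perverse sheaves} consists of the objects
$E\in D^b(\cX)$ such that
\begin{enumerate}
\item $\cH^i(E)=0$ for $i\neq-1,0$;
\item $\cH^0(E)\in\cT$;
\item $\Hom(F,\cH^{-1}(E))=0$ for all $F\in\cT$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Prop:heart}
There is a reflexive tilting sheaf $\wT=T\oplus V$ on $\cX$ such that
$\bR\Hom(\wT,-)$ identifies $\Per(\cX/Y)$ with the category of finitely generated
modules over $\Gamma=\End(\wT)$.
\end{proposition}

{\bf Proof.} Following \cite{Bo}, let $0\to G\to V\to T^{\oplus n}\to0$ be the
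extension defined by generators of $\Ext^1(T,G)$. Then $V\in\cT$. By Proposition
\ref{Prop:pd}, the sheaf $\wT$ is perfect and $\Ext^i(\wT,-)=0$ for $i\ge2$. For
the same reason $\Ext^1(V,F)\to\Ext^1(G,F)$ is surjective for every sheaf $F$. It
follows that $\cT$ is the class of coherent sheaves $F$ with $\Ext^1(\wT,F)=0$.
In particular $\Ext^1(\wT,\wT)=0$. Since $G$ generates, so does $\wT$. By (G.5)
every sheaf in $\cT$ is a quotient of a sum of copies of $\wT$. So (3) says that
$\Hom(\wT,\cH^{-1}E)=0$, and (G.5) gives the result. \qed

\medskip
From now on we identify $D_{qc}(\cX)$ with $D(\Gamma)$ and $D_{qc}(\cX^+)$ with
$D(\Lambda)$. Let $e_i\in\Gamma$ be the projection to $T_i$, and let
$e=\sum e_i$. Then $e\Gamma e=\Lambda$ by Proposition \ref{Prop:rigid}. We obtain
a functor
$$\Psi:D_{qc}(\cX)\to D_{qc}(\cX^+),\qquad\Psi E=\bR\Hom(T,E)=Ee ,$$
which is exact on modules. Over $Y\setminus\Sigma$ it is $\rho_*$.

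\begin{remark}\label{Rem:francia}
For the Francia flip with weights $(1,n,-1,-1)$ we have $\omega=\cO(1-n)$ on
$\cX$. The bundles $T_i^+$ are globally generated, with $H^1(T_i^{+\vee})=0$. By
\cite{VdB}, Section 3.5, the indecomposable summands of $T$ over the completion
are therefore $\cO$ and $\cO(-1)$. We may take $G=\bigoplus_{i=0}^n\cO(-i)$. Then
$\cT$ consists of the sheaves $F$ such that $\pi_*(F(n))$ is globally generated.
Comparison with \cite{AC}, Lemma 3.3.1, gives
$\Per(\cX/Y)\otimes\cO(n)=\Per^{(-1,0)}(\cX/Y)$.
\end{remark}

\subsection{Perverse point sheaves and stability}\label{Sec:points}
For a closed point $y\in Y$, let $K_y(\cZ)$ be the Grothendieck group of coherent
sheaves supported over $y$. A tilting sheaf shows that this group is free on the
simple modules supported at $y$. The dual basis consists of the functions
$\chi(V',-)$, where $V'$ runs through the indecomposable summands of the tilting
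sheaf over the completion $\widehat R_y$.

For $x:\Spec\CC\to\cZ$ over $y$, put $\cO_x=x_*\CC$. Then
$\chi(V',\cO_x)=\rk V'$ for every perfect complex $V'$ on
$\cZ\times_Y\Spec\widehat R_y$. So the class of $\cO_x$ in $K_y(\cZ)$ does not
depend on $x$. We say that an object \emph{has the class of a point} if it is
supported over a single point $y$ and has this class. The functor $\Psi$
preserves this property, since corresponding summands of $T$ and $T^+$ have the
same rank.

For $E\in D^b(\cX)$ with proper support, define integers $h_i(E)$ recursively by
$$\chi(T_i,E)=h_i(E)+\sum_{j<i}n_{ij}\,h_j(E),$$
where the $n_{ij}$ are the multiplicities in the construction of $T_i^+$. Put
$$\theta(E)=\sum_{i=0}^{r-1}\big(h_i(E)-h_{r+i}(E)\big).$$
On perverse sheaves, $\theta$ is an integral combination of the numbers
$\dim Ee_i$. If $E$ has the class of a point, then all $h_i(E)$ equal $1$, so
$\theta(E)=0$.

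\begin{definition}\label{Def:point}
A \emph{perverse point sheaf} is a perverse sheaf $E$ which has the class of a
point. It is \emph{semistable} if $\theta(E')\ge0$ for every subobject
$E'\subset E$ in $\Per(\cX/Y)$. It is \emph{pure} if $\Hom(T,E')\ne0$ for every
nonzero subobject $E'$.
\end{definition}

\begin{remark}\label{Rem:intrinsic}
By (G.2) and (G.3) we have $H^2_{C^+}(H_j\otimes H_i^{-1})=0$ for $j<i$. So the
extension groups used to construct $T_i^+$ do not change on passing to $\cU$.
Thus $T$, $\Per(\cX/Y)$ and $\theta$ can be constructed from $\cX$, $D$ and the
sufficiently divisible integers $r,m$, without reference to $X^+$.
\end{remark}

\begin{lemma}\label{Lem:stable}
A perverse point sheaf $E$ is semistable if and only if $\Psi E$ is a sheaf of
finite length on $\cX^+$. In that case the composition factors of this sheaf
determine the $S$-equivalence class of $E$.
\end{lemma}

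{\bf Proof.} We have $\chi(T_i,E)=\chi(T_i^+,\Psi E)$, and so
$h_i(E)=\chi(H_i,\Psi E)$. Hence $\theta=\theta^+\circ\Psi$, where for a sheaf
$F$ with proper support
$$\theta^+(F)=\sum_{i=0}^{r-1}L\cdot[\pi_*(F\otimes\omega^{-i})] .$$
Here the brackets denote the associated $1$-cycle. This number is zero if $F$ has
finite length, and positive otherwise. Every submodule of $F=Ee$ has the form
$E'e$ with $E'\subset E$. So $E$ is semistable if and only if the
$\Lambda$-module $F$ is $\theta^+$-semistable.

If $F$ is a sheaf, then so are its submodules, and $F$ is semistable. Conversely,
suppose that $F$ is semistable. The object $\cH^{-1}(F)[1]$ is a submodule, so
$\cH^{-1}(F)$ has finite length. Then $\bR\Hom(T^+,\cH^{-1}F)=0$, and
$\cH^{-1}(F)=0$. As $\theta^+(F)=0$, the sheaf $F$ has finite length.

Let $E'$ be a stable Jordan--H\"older factor of $E$. If $E'e=0$, then $E'$ is a
simple $\Gamma$-module. Suppose that $F'=E'e\neq0$. Then $F'$ is stable, so it is
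a simple sheaf. Moreover $E'$ has no nonzero submodule or quotient killed by $e$,
because $\theta$ vanishes on such modules. Therefore $E'$ is the image of the
natural map
$$F'\otimes_\Lambda e\Gamma\to\Hom_\Lambda(\Gamma e,F'),$$
and is determined by $F'$. So the composition factors of $F$ determine the
factors $E'$ with $E'e\neq0$. The remaining factors are simple modules, and their
multiplicities are fixed by the class of $E$ in $K_y(\cX)$. \qed

\subsection{Perversity and the dualizing sheaf}
The functor $\Psi$ has the left adjoint $\Phi_0=-\otimes^{\bL}_\Lambda T$. This
adjoint is fully faithful, because $T$ is perfect and $\bR\Hom(T,T)=\Lambda$.
Define another fully faithful functor by
$$\Phi(F)=\Phi_0(F\otimes\omega^{-1})\otimes\omega .$$
By Lemma \ref{Lem:plus} and Propositions \ref{Prop:rigid} and \ref{Prop:pd}, both
$\bR\Hom(T,T\otimes\omega)$ and $\bR\Hom(T^+,T^+\otimes\omega)$ are the same
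$\Lambda$-bimodule $\Omega$, placed in degree zero. The functors
$F\mapsto\Psi(\Phi_0(F)\otimes\omega)$ and $F\mapsto F\otimes\omega$ are thus
both given by $-\otimes^{\bL}_\Lambda\Omega$. Hence
\begin{equation}\label{Eq:section}
\Psi\circ\Phi\simeq\mathrm{id}.
\end{equation}
These functors and isomorphisms are given by bimodules. They therefore make sense
over any parameter scheme, and commute with base change.

\begin{proposition}\label{Prop:pure}
Under the hypotheses of Theorem \ref{Th:fine}, $\Phi$ maps $D^b(\cX^+)$ to
$D^b(\cX)$. It identifies the sheaves of finite length on $\cX^+$ which have the
class of a point with the pure semistable perverse point sheaves on $\cX$. For a
flop in case {\rm (b)}, $\Phi$ is an equivalence.
\end{proposition}

{\bf Proof.} Consider first a flop in case (b). Since $\Lambda=e\Gamma e$, we have
$\rk K_y(\cX^+)\le\rk K_y(\cX)$. Equality holds exactly when $e$ kills no simple
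$\Gamma$-module at $y$. The inverse flop also satisfies (b), so equality holds
for all $y$. Thus $\Psi$ is a Morita equivalence with inverse $\Phi$, and Lemma
\ref{Lem:stable} gives the result.

Now let $\cX^+$ be smooth. Then every object of $D^b(\cX^+)$ is perfect, and so
are its images under $\Phi_0$ and $\Phi$. Let $F$ be a sheaf of finite length on
$\cX^+$. If $K\in D^b(\cX)$ and $\Psi K=0$, then Serre duality gives
$$\Hom(K,\Phi F[i])^\vee=\Hom\big(\Phi_0(F\otimes\omega^{-1}),K[3-i]\big)=0 .$$
Apply this to the cone $K$ of $\Phi_0\Psi E\to E$, and use (\ref{Eq:section}). We
find that $\Psi$ induces an isomorphism
\begin{equation}\label{Eq:adjoint}
\bR\Hom(E,\Phi F)\simeq\bR\Hom(\Psi E,F)\qquad\text{for all }E\in D^b(\cX).
\end{equation}

We show that $\Phi F$ is perverse. For a finitely generated $\Lambda$-module
$F'$, the group $\Hom(F\otimes\omega^{-1},F'[i])$ is dual to $\Hom(F',F[3-i])$,
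which vanishes for $i>3$. So the module $F\otimes\omega^{-1}$ has projective
dimension at most $3$. Hence $\Phi F$ is represented by a complex in degrees
$-3,\dots,0$ whose terms are summands of sums of copies of $T\otimes\omega$. Its
cohomology is supported on a closed set of dimension $\le1$, along which the
terms have depth $\ge2$. Taking local cohomology gives $\cH^i(\Phi F)=0$ for
$i<-1$. Next, $\cH^0(\Phi F)\in\cT$ because $T\otimes\omega\in\cT$. Finally,
(\ref{Eq:adjoint}) gives
$$\Hom(\wT,\cH^{-1}\Phi F)=\Hom(\Psi\wT,F[-1])=0,$$
since $\Psi\wT$ and $F$ are both $\Lambda$-modules.

Suppose that $F$ has the class of a point over $y$. For a summand $V'$ of $\wT$
over $\widehat R_y$, the isomorphism (\ref{Eq:adjoint}) gives
$$\chi(V',\Phi F)=\chi(\Psi V',F)=\rk\Psi V'=\rk V' .$$
So $\Phi F$ is a perverse point sheaf. It is semistable by (\ref{Eq:section}) and
Lemma \ref{Lem:stable}, and pure by (\ref{Eq:adjoint}).

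Conversely, let $E$ be a pure semistable perverse point sheaf, and put
$F=\Psi E$. By (\ref{Eq:adjoint}) there is a map $E\to\Phi F$ which $\Psi$ turns
into an isomorphism. Its kernel is killed by $e$, so it is injective by purity.
Both modules have the class of a point, so the map is an isomorphism. \qed

\section{Moduli of perverse point sheaves}

\subsection{The moduli space}
Let $S$ be a scheme of finite type, and let $p$ denote projection to $S$. A
\emph{family} of perverse point sheaves is an object $\cE\in D^b(\cX\times S)$,
with support proper over $S$, whose derived fibers at closed points are perverse
point sheaves. Then $\bR p_*\bR\sHom(\wT,\cE)$ has derived fibers in degree zero,
so it is a vector bundle. By (G.5), a family is the same as a vector bundle on
$S$ with an action of $\Gamma$ whose fibers are perverse point sheaves.

\medskip
{\bf Proof of Theorem \ref{Th:coarse} (1).} The algebra $\Gamma$ is finite over
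$R$, hence finitely generated over $\CC$. Fix a vector space of dimension
$\rk\wT$, decomposed into summands of dimensions $\rk T_i$ and $\rk V$. Let
$\Rep$ be the affine scheme of $\Gamma$-module structures on it for which the
$e_i$ act as the projections. Let $\mathbf G$ be the product of the general
linear groups of the summands. The closed points of $\Rep/\!/\mathbf G$
correspond to semisimple modules, and its coordinate ring is generated by the
traces of elements of $\Gamma$ \cite{LP}.

Let $Y^\circ\subset Y\setminus\Sigma$ be the open set over which $\cX\to Y$ is an
isomorphism. The structure sheaves of its points define a morphism
$Y^\circ\to\Rep/\!/\mathbf G$. The trace function of $\gamma\in\Gamma$ pulls back
to the trace $\tr\gamma$ of $\gamma$ as an endomorphism of $\wT$. This is regular
off $\Sigma$, so it lies in $R$. The morphism therefore extends to
$\iota:Y\to\Rep/\!/\mathbf G$. It is a closed embedding, because
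$\tr:\Gamma\to R$ is surjective.

The semisimple module $\iota(y)$ has character $\gamma\mapsto(\tr\gamma)(y)$. So
it is supported at $y$. On an idempotent of $\Gamma\otimes\widehat R_y$ this
character equals the rank of the corresponding summand of $\wT$. Hence $\iota(y)$
has the class of a point, and the perverse point sheaves are exactly the modules
in the preimage $Z\subset\Rep$ of $\iota(Y)$. Give $Z$ its reduced structure, so
that $Z/\!/\mathbf G=Y$.

The function $\theta$ defines a character of $\mathbf G$. By King \cite{Ki}, the
semistable points for this character are the $\theta$-semistable modules. The
quotient
$$M=M(\cX/Y)=Z^{ss}/\!/\mathbf G$$
is projective over $Y$, and its closed points are the $S$-equivalence classes.
Being a categorical quotient, it corepresents the functor of families of
semistable perverse point sheaves over reduced schemes. \qed

\medskipOver $Y^\circ$ the algebra $\Gamma$ is Azumaya and $M\to Y$ is an isomorphism.
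The \emph{distinguished component} $W=W(\cX/Y)$ is the closure of $Y^\circ$ in
$M$.

\subsection{Proof of Theorem \ref{Th:coarse} (2) and (3)}
Let $\cE$ be a family of semistable perverse point sheaves over $S$. By Lemma
\ref{Lem:stable}, the derived fibers of $\cF=\Psi\cE$ are sheaves of finite length
with the class of a point. So $\cF$ is a sheaf on $\cX^+\times S$, flat over $S$,
and each $\pi_*(\cF\otimes\omega^i)$ is a flat family of sheaves of length one on
$X^+$. Such a family defines a morphism $S\to X^+$. In this way we obtain
morphisms over $Y$
$$\sigma_i:M\to X^+\qquad(0\le i<r).$$

Let $M'\subset M$ be the closed subset on which all the $\sigma_i$ agree. It
contains $Y^\circ$, hence $W$. The class of $E$ lies in $M'$ exactly when
$F=\Psi E$ is supported at a single point $x\in X^+$. In that case
$h^0(F\otimes\omega^i)=1$ for all $i$, so each character of the stabilizer of $x$
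occurs exactly once in $F$. Thus $x$ determines the composition factors of $F$.
By Lemma \ref{Lem:stable}, $\sigma_0$ is injective on $M'$.

The morphism $\sigma_0:W\to X^+$ is now proper, birational and injective, and
$X^+$ is normal. So it is an isomorphism, which proves (2). It also follows that
$M'=W$.

For (3) we must show that $F=\Psi E$ is always supported at one point. This is
clear unless $F$ lies over some $y\in\Sigma$. Let $x$ be a point of its support,
and write $F=F_x\oplus F'$, with $F_x$ supported at $x$ and $F'$ elsewhere.

By hypothesis $\cX^+$ has trivial stabilizers at the generic points of the
exceptional curves. So on an affine neighborhood of $x$ there is a section of
$\omega$ which vanishes identically on none of these curves. Change base to
$\widehat R_y$, which is henselian. The connected component through $x$ of the
zero divisor of the section, if there is one, is then finite over the base. It is
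therefore a Cartier divisor on the whole stack, and it meets the closed fiber
only at $x$. Its line bundle $N$ is isomorphic to $\omega$ near $x$, and is
trivial near the support of $F'$. If there is no such component, $N=\cO$ has the
same properties.

Since $F$ has the class of a point,
$$1=h^0(F\otimes N^i\otimes\omega^j)
=h^0(F_x\otimes\omega^{i+j})+h^0(F'\otimes\omega^j)\qquad\text{for all }i,j .$$
Given $j$, choose $i$ so that the first term on the right is positive. Then
$h^0(F'\otimes\omega^j)=0$. As this holds for all $j$, we get $F'=0$.

Finally, if $B=0$ and $X$ is canonical, then $X^+$ is canonical (\cite{KM}, Lemma
3.38). So $X^+$ is Gorenstein in codimension two, and the hypothesis of (3)
holds. \qed

\subsection{Proof of Theorem \ref{Th:fine}}
Since $T_0=\cO$, the direct image $\bR p_*\cE$ of a family of perverse point
sheaves is a line bundle. We remove the scalar automorphisms by trivializing it.

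\begin{definition}\label{Def:higgs}
A \emph{Higgs field} on a family $\cE$ over $S$ is a line bundle $\cL$ on $S$
together with a morphism
$$\phi:\cE\otimes\omega^{-1}\otimes p^*\cL\to\cE .$$
It is \emph{nondegenerate} if $\bR p_*\bR\sHom(T,\phi)$ is an isomorphism.

Let $\cM(S)$ be the groupoid of families $\cE$ of pure semistable perverse point
sheaves, equipped with a nondegenerate Higgs field and an isomorphism
$\cO_S\simeq\bR p_*\cE$. Here $S$ need not be reduced.
\end{definition}

Let $\cE$ be a family of pure semistable perverse point sheaves. By Proposition
\ref{Prop:pure}, the counit
$$\Phi_0\Psi(\cE\otimes\omega^{-1})\to\cE\otimes\omega^{-1}$$
is an isomorphism on every derived fiber. By Nakayama's lemma it is an
isomorphism. Thus $\cE$ lies in the image of $\Phi$, and by (\ref{Eq:section}) we
have $\cE\simeq\Phi\cF$ with $\cF=\Psi\cE$. So $\Phi$ identifies these families
with the flat families $\cF$ of sheaves of finite length on $\cX^+$ which have
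the class of a point. Moreover $\bR p_*\cE=p_*\cF$.

If $\cX^+=X^+$, such a family with a trivialization of $p_*\cF$ is the structure
sheaf of the graph of a unique morphism $S\to X^+$. This proves (3).

In general, adjunction shows that $\phi\mapsto\Psi(\phi)$ is a bijection from
Higgs fields to morphisms $\cF\otimes\omega^{-1}\otimes p^*\cL\to\cF$. The
nondegenerate fields correspond to isomorphisms. Suppose first that $\cL$ is
trivialized. Such an isomorphism is then a structure of module over
$\bigoplus_{i\in\ZZ}\omega^i$ on $\cF$. In other words, it presents $\cF$ as the
direct image of a quasi-coherent sheaf $\widetilde\cF$ on $P\times S$.

The morphism $P\to X^+$ is affine, and the direct image of $\widetilde\cF$ on
$X^+\times S$ is $\pi_*\cF$. By the given trivialization, this is the structure
sheaf of the graph of a morphism $S\to X^+$. A module structure on it over the
algebra of functions of $P$ is the same as a lifting $S\to P$. Conversely, the
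graph of any morphism $S\to P$ gives such data, with fibers of the form $\cO_x$.

Hence the objects of $\cM(S)$ with trivialized $\cL$ form the set $P(S)$. A change
of trivialization acts through the $\GG_m$-action on $P$. Therefore
$$\cM\simeq[P/\GG_m]=\cX^+,$$
which proves (1).

For the universal object we have $\cF=\Delta_*\cO_{\cX^+}$, where $\Delta$ is the
diagonal. So the universal object is $\Phi(\Delta_*\cO_{\cX^+})$, and the functor
it defines is $\Phi$. This functor is fully faithful, and Proposition
\ref{Prop:pure} gives the rest of (2). \qed

\subsection{Removing the affine hypothesis}\label{Sec:global}
For quasi-projective $Y$, make the above choices over an affine open set
containing the finite set $\Sigma$. Over $Y\setminus\Sigma$ we have
$\Per=\Coh$, $\Psi=\rho_*$ and $\theta=0$, whatever the choices. So the
definitions extend to all of $\cX$.

Our proofs allow $C$ to be empty, so they also apply to the affine open subsets
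of $Y\setminus\Sigma$. The moduli spaces and their identifications glue. So do
the universal objects, which are unique up to unique isomorphism and have no
negative self-extensions. The resulting functor and its right adjoint commute
with restriction to open subsets of $Y$. So it is fully faithful, or an
equivalence, if it is so locally. This completes the proofs of Theorems
\ref{Th:coarse} and \ref{Th:fine}.

\subsection{Proof of Proposition \ref{Prop:sharp}}
Both examples are quotients of hypersurfaces by $\GG_m$, a class of flips studied
by Brown \cite{Bro}. The variables $x_i$ have positive weight and the $y_j$ have
negative weight. The stacks $\cX$ and $\cX^+$ are the quotients of the loci
$x\ne0$ and $y\neq0$. In both examples the loci $x=0$ and $y=0$ have codimension
two, and adjunction gives $\omega=\cO(-1)$. So both are flips.

(1) Take $x_1y_1=x_2x_3$, with weights $(3,1,1,-1,-1)$ on
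$(x_1,x_2,x_3,y_1,y_2)$. The singular locus is the $y_2$-axis. So $\cX$ is smooth,
with one stacky point of type $\frac13(1,1,-1)$, while $\cX^+$ is a variety with
one node. The structure sheaf of the node has self-extensions in infinitely many
degrees, so there is no embedding.

(2) Take
$$x_2y_1+y_3^2+x_1y_2^3=0,$$
with weights $(4,1,-3,-2,-1)$ on $(x_1,x_2,y_1,y_2,y_3)$. The singular locus is
the $x_1$-axis. The only singular point of $X$ is
$$(x_2y_1+y_3^2+y_2^3=0)\big/\tfrac14(1,1,3,2),$$
in the coordinates $(x_2,y_1,y_3,y_2)$. It is terminal of type $cAx/4$ \cite{Re}.
The flipping curve on $\cX$ is $\cC=\PP(4,1)$. The stack $\cX^+$ is smooth, with
two stacky points, of types $\frac13(1,1,-1)$ and $\frac12(1,1,1)$.

We compare Euler forms. On perfect complexes with proper support, Serre duality
gives $\chi(a,b)=-\chi(b,ta)$, where $t$ denotes tensor product with $\omega$. So
the left and right kernels of $\chi$ agree, and on the quotient by the kernel the
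form determines $t$.

On $\cX^+$, consider the five simple sheaves at the stacky points. At the point of
index $n$ the form is
$$\chi(\alpha,\beta)=\frac1n\sum_{g\in\bmu_n}
\overline{\alpha(g)}\,\beta(g)\det(1-g).$$
It has rank $n-1$, and the eigenvalues of $t$ modulo the kernel are the nontrivial
$n$-th roots of unity. Thus the $\QQ$-span of the five sheaves, modulo its kernel,
is a space $\cN^+$ of dimension $3$ on which $t$ has order $6$.

On $\cX$, let $\cN$ be the $\QQ$-span of all perfect complexes with proper
support, modulo the kernel of $\chi$. For such a complex $a$, the function
$\chi(a,-)$ is defined on all coherent sheaves with proper support. It vanishes on
the structure sheaves of non-stacky points. Modulo these, the Grothendieck group
of such sheaves is generated by the $\cO_\cC(i)$, and
$[\cO_\cC(i+4)]=[\cO_\cC(i)]$. So $\cN$ is a subquotient of $\QQ[t]/(t^4-1)$. The
fixed space of $t$ in $\cN$ has dimension at most one, the form is alternating on
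it, and it is orthogonal to the other eigenspaces. Hence it is zero. We conclude
that $\dim\cN\le3$ and that $t^4=1$ on $\cN$.

Suppose that there is a fully faithful functor, and let $E$ be the image of one of
the five sheaves. Since $\End(E)=\CC$, the object $E$ is supported over one point
of $Y$. The square of the local equation at the singular point is invariant. So
for $k\gg0$ the group $\Ext^{4k}(E,E)$ is the ring of invariant endomorphisms of
$E$ in the singularity category of the index one cover. This group vanishes, so
$E$ is perfect.

The five images therefore span a subspace of $\cN$ on which $\chi$ has rank $3$.
It follows that $\cN$ is isometric to $\cN^+$. This is impossible, since $t$ has
order $6$ on $\cN^+$ and $t^4=1$ on $\cN$. \qed

\end{document}
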